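\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bGa}{\mathbf{\Gamma}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
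\newcommand{\p}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title[Elastic cloaking with homogeneous isotropic materials]{Cloaking of sources and objects by anomalous localized resonance in elasticity with homogeneous isotropic materials at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cloaking due to anomalous localized resonance (CALR) for the three-dimensional Lam\'e system at an arbitrary nonzero frequency. We build a bounded device from four homogeneous isotropic materials: a negative lens with a flat face, a viscoelastic backing, and a mode converter together with its negative mirror image. Only the loss in the lens varies. The cloaking region is the mirror image of the lens, less the converter. It lies in the surrounding medium and can have any size. As the loss tends to zero, every radiating source whose support lies in this region and does not disconnect it is cloaked, whereas no source outside the lens and its image is resonant. Moreover, cavities, rigid obstacles and a large class of anisotropic inclusions of fixed size in this region become invisible to all incident pressure and shear waves, without any renormalization. One device serves for all sources, objects and frequencies.

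\medskip
\noindent{\bf Keywords:}~~anomalous localized resonance, exterior cloaking, Lam\'e system, negative material, finite frequency, mode conversion
\end{abstract}

\maketitle

\section{Introduction}

A body with negative material parameters can respond to a nearby source with a field that diverges in one part of space and stays bounded in another as the loss tends to zero. This is anomalous localized resonance (ALR), discovered in \cite{NMM}. Milton and Nicorovici \cite{MN} showed that it can hide the source, and they asked whether objects of finite size are hidden as well. The resulting cloak is unusual in that it does not enclose what it hides. The spectral theory of this effect was developed in \cite{ACKLM}, and a survey can be found in \cite{MM}.

The effect is hard to obtain in three dimensions and at a nonzero frequency, even for scalar waves. With homogeneous isotropic materials it is absent for concentric balls \cite{ACKLM2}, and Kettunen, Lassas and Ola \cite{KLO} ruled out resonance for the Helmholtz equation with strictly convex interfaces. They also showed that a flat piece of interface produces a weak form of resonance. Nguyen \cite{Ng2} proved cloaking of sources at finite frequency for doubly complementary media, which are not piecewise homogeneous. As for objects, the computations in \cite{BL} indicate that cloaking by a cylindrical lens is limited, and the theorems in \cite{Ng3} concern small or thin objects next to the negative material. The cloak of \cite{LCZC} contains a negative copy of the object and so depends on it.

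Elasticity brings a further obstacle. The Lam\'e system does not keep its form under changes of variables \cite{MBW}, and even a reflection across a flat interface preserves the transmission conditions for only one of the three polarizations. Elastic ALR, also called polariton resonance, was studied in the static and quasi-static regimes in \cite{AJKKY,LL,LLL}. Deng, Li and Liu \cite{DLL} went beyond the quasi-static limit by computing the spectrum of the Neumann-Poincar\'e operator on a sphere; see also \cite{LLZ}. Their cloaking theorem concerns concentric balls and purely torsional incident fields of high order. The shear modulus of the shell is tuned to one mode, which is chosen according to the source and to the desired level of dissipation. None of these works treats an elastic object of finite size. This leaves the question whether a \emph{fixed} device made of homogeneous isotropic materials can cloak general elastic sources and objects at a finite frequency. We show that it can.

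We begin with the configuration. The surrounding medium, or matrix, has density $1$ and the elastic tensor $\bC$ given by
\begin{equation}\label{eq:C}
\bC\nabla^s\bu=\lambda(\nabla\cdot\bu)\mathbf{I}+2\mu\nabla^s\bu,\qquad \mu>0,\quad 3\lambda+2\mu>0,
\end{equation}
where $\nabla^s\bu$ is the symmetric gradient. Write $\bx=(x',x_3)$ and $\bx^*=(x',-x_3)$. For $W\subset\R^3$, let $W^*$ be its mirror image and $W_\pm=W\cap\{\pm x_3>0\}$.

Let $D$ and $\Omega$ be bounded Lipschitz domains with $\overline D\subset\Omega$, $D^*=D$ and $\Omega^*=\Omega$. Assume that $\R^3\setminus\overline D$ is connected and that
\[
G:=\Omega_-\setminus\overline D
\]
is Lipschitz. We call $D_-$ the \emph{lens}, $F=D\cap\{x_3=0\}$ its \emph{face}, and $G$ the \emph{backing}. For two concentric balls, this is a half-ball sitting in a hemispherical cup.

Fix a point $\bx^0\in D_+$ and let $(r,\varphi,x_3)$ be cylindrical coordinates about the vertical line through it, with $\varphi$ in radians. The \emph{converter} is a pair of prisms with a common edge,
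\begin{equation}\label{eq:S}
S=\big\{0<r<\ell,\ |x_3-x^0_3|<\ell,\ \varphi\in(0,1)\cup(2,3)\big\},
\end{equation}
where $\ell>0$ is any number such that $\overline S\subset D_+$. It has the Lam\'e constants of the matrix and a real density $\rho_0\neq1$. Put $\varrho=\rho_0$ in $S\cup S^*$ and $\varrho=1$ elsewhere. For a fixed $\eta>0$ and for $0\le\delta\le1$, define
\begin{equation}\label{eq:coef}
s_\delta=\begin{cases}-1-\rmi\delta&\mbox{in }D_-,\\ 1-\rmi\eta&\mbox{in }G,\\ 1&\mbox{elsewhere},\end{cases}
\qquad
\rho=\begin{cases}-\varrho&\mbox{in }D_-,\\ \varrho&\mbox{elsewhere}.\end{cases}
\end{equation}
The signs of the losses are those of a passive medium with time factor $e^{-\rmi\omega t}$. We assume that the frequency $\omega>0$ satisfies
\begin{equation}\label{eq:H}
\omega^2\rho_0/\mu\ \mbox{ is not a Dirichlet eigenvalue of $-\Delta$ in $S$.}
\end{equation}
If $\rho_0\le0$, this holds for \emph{every} $\omega>0$. If $\rho_0>0$, it excludes a discrete set of frequencies.

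For $\delta>0$ and a compactly supported source $\bff\in H^{-1}(\R^3)^3$, the displacement $\bu_\delta$ solves
\begin{equation}\label{eq:main}
\begin{cases}
\nabla\cdot(s_\delta\bC\nabla^s\bu_\delta)+\omega^2\rho\,\bu_\delta=\bff\quad\mbox{in }\R^3,\\
\bu_\delta\mbox{ satisfies the Kupradze radiation condition \cite{Kup}.}
\end{cases}
\end{equation}
The energy dissipated in the device is
\begin{equation}\label{eq:E}
E_\delta(\bu)=\delta\int_{D_-}\bC\nabla^s\bu:\overline{\nabla^s\bu}\,d\bx+\eta\int_G\bC\nabla^s\bu:\overline{\nabla^s\bu}\,d\bx.
\end{equation}
We say that a family $\bw_\delta$ \emph{tends to zero outside $D$} if $\bw_\delta\wto0$ in $H^1(B_R\setminus\overline D)^3$ as $\delta\to0$, for every large central ball $B_R$. The families to which we apply this notion are radiating solutions of the homogeneous Lam\'e system outside $\overline D\cup\overline G$. They therefore tend to zero locally uniformly there, with all derivatives, and their far-field patterns tend to zero. We say that \emph{polariton resonance} occurs if
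\begin{equation}\label{con:res}
\lim_{\delta\to0}E_\delta(\bu_\delta)=\infty,
\end{equation}
and that \emph{CALR} occurs if, in addition,
\begin{equation}\label{con:calr}
\bu_\delta/\sqrt{E_\delta(\bu_\delta)}\ \mbox{ tends to zero outside }D.
\end{equation}
Thus a source that feeds unit power into the device cannot be detected from outside.

The \emph{cloaking region} is
\[
\Lambda:=D_+\setminus\overline S.
\]
It is filled with the matrix, and the part of $\partial D$ above the plane $x_3=0$ is not a material interface. A compact set $K\subset\Lambda$ is \emph{admissible} if $\Lambda\setminus K$ is connected.

Our results are as follows. Theorem~\ref{thm:source} says that a source with admissible support either produces no field at all outside its support or undergoes CALR, and that no source supported outside $\overline D$ is resonant. No condition is placed on the polarization or the multipole content of the source. Theorem~\ref{thm:object} concerns an object that occupies an admissible set. It may be a cavity, a rigid obstacle, or an anisotropic inhomogeneous inclusion that is stiffer or softer than the matrix near its surface. For every illumination from outside $\overline D$, the difference between the fields with and without the object tends to zero outside $D$. The object need be neither small nor close to the lens, and the fields are not renormalized. Theorem~\ref{thm:noconv} shows that the converter cannot be omitted: without it, exactly those sources are resonant which emit horizontally polarized shear waves.

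The proofs do not use the spectrum of the Neumann-Poincar\'e operator. They rest on two facts. First, the odd part of the field under reflection solves an overdetermined elliptic problem. It is therefore controlled by the dissipation, however large the even part becomes. Second, the limit of the odd part has no vertical vorticity, and the edge of the converter leaves only a plane pressure wave with this property. Reflections have been used for scalar and electromagnetic sign-changing problems in \cite{PR,BCC,Ng1,KLO}. Our analysis at the edge is inspired by the theory of corner scattering \cite{BPS,EH}, and the coercivity identities for objects are of the kind used in the factorization method \cite{KG}.

Let us also state the limits of the results. The lens has negative density as well as negative stiffness, and the backing keeps a fixed loss $\eta$, which may be arbitrarily small. The device itself is not claimed to be invisible. For sources we prove the normalized statement \eqref{con:calr}, as in \cite{Ng2}, and not that $\bu_\delta$ itself is bounded far away, as is required in \cite{ACKLM,DLL}. No rate of convergence is obtained.

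Section 2 collects preliminary material, and Section 3 proves estimates that are uniform in $\delta$. Section 4 treats the resonance. Sections 5 and 6 contain the cloaking theorems for sources and for objects.

\section{Preliminaries}

Let $\Lcal=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot$. For a compactly supported $\bff\in H^{-1}(\R^3)^3$, we denote by $\bGa\bff$ its Newtonian potential, that is, the radiating solution of $(\Lcal+\omega^2)\bGa\bff=\bff$ in $\R^3$. We write $\bu=(u',u_3)$, and $\nabla'$, $\Delta'$ act in $x'$. Pairings $\pair{\cdot}{\cdot}$ are conjugate-linear in the second argument. The constants implied by $\lesssim$ do not depend on $\delta$.

Fix a ball $B_R$ that contains $\overline\Omega$ and the supports of the sources. Set $H=H^1(B_R)^3$ and $X=B_R\setminus\overline D$. The set $X$ is connected. Let $T$ be the operator that maps the trace on $\p B_R$ of a radiating solution to its traction. It is standard that
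\[
\Im\pair{T\bu}{\bu}\ge0
\]
and that $T$ differs by a compact operator from its static counterpart, which is self-adjoint and non-positive (cf. \cite{Kup,BHSY}). Define $A_\delta:H\to H'$ by
\[
\pair{A_\delta\bu}{\bv}=a_\delta(\bu,\bv):=\int_{B_R}\big(s_\delta\bC\nabla^s\bu:\overline{\nabla^s\bv}-\omega^2\rho\,\bu\cdot\overline\bv\big)\,d\bx-\pair{T\bu}{\bv}.
\]
Then \eqref{eq:main} is equivalent to $A_\delta\bu_\delta=-\bff$, and
\begin{equation}\label{eq:power}
E_\delta(\bu)\le-\Im a_\delta(\bu,\bu),\qquad \bu\in H,\quad 0\le\delta\le1.
\end{equation}

\begin{lem}\label{lem:ucp}
{\rm (i)} Let $W$ be an open set such that each of $\overline S$, $\overline{S^*}$ is contained in $W$ or disjoint from it, and such that $W_0=W\setminus(\overline S\cup\overline{S^*})$ is connected. If $\Lcal\bu+\omega^2\varrho\bu=0$ in $W$ and $\bu$ vanishes on a nonempty open subset of $W_0$, then $\bu=0$ in $W$.

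{\rm (ii)} If $\bu\in H^1(X)^3$ satisfies $\nabla\cdot(s_0\bC\nabla^s\bu)+\omega^2\bu=0$ in $X$ and $\nabla^s\bu=0$ in $G$, then $\bu=0$.
\end{lem}

\begin{proof}
(i) By analyticity, $\bu=0$ in $W_0$. Hence $\bu$ solves $\Lcal\bu+\omega^2\rho_0\bu=0$ in all of $W$, and analyticity applies again.

(ii) The equation gives $\omega^2\bu=0$ in $G$. Hence $(\Lcal+\omega^2)\bu=0$ in the connected set $X$, and $\bu=0$.
\end{proof}

\begin{lem}\label{lem:wp}
For $0<\delta\le1$, the operator $A_\delta$ is invertible.
\end{lem}

\begin{proof}
If $t<\pi/2$ is close to $\pi/2$, then $\Re(e^{\rmi t}s_\delta)$ has a positive lower bound. By Korn's inequality, $A_\delta$ is Fredholm of index zero. Suppose $A_\delta\bu=0$. By \eqref{eq:power}, $\nabla^s\bu=0$ in $D_-\cup G$. Thus $\bu$ is locally a rigid motion there and $\rho\bu=0$, so that $\bu=0$ in $D_-\cup G$. It follows that $\Lcal\bu+\omega^2\varrho\bu=0$ in $B_R$, and Lemma~\ref{lem:ucp} gives $\bu=0$.
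\end{proof}

The next two lemmas concern functions on a disc in $\R^2$ with polar coordinates $(r,\varphi)$. The first is classical (cf. \cite{Bers}).

\begin{lem}\label{lem:bers}
Let $\sigma>0$ be a non-integer. If $p$ is bounded and the distribution $\Delta'p$ is a function with $|\Delta'p|\le Cr^{\sigma-2}$, then $p=P+\Ocal(r^\sigma)$ for a harmonic polynomial $P$ of degree less than $\sigma$. The constant in the remainder depends only on $\sigma$, $C$, $\sup|p|$ and the disc.
\end{lem}

\begin{proof}
Subtract from $\frac1{2\pi}\log|x'-y'|$ its Taylor polynomial of degree $\lfloor\sigma\rfloor$ at $x'=0$, which is harmonic in $x'$, and integrate the result against $\Delta'p(y')$. Splitting the integral at $|y'|=2|x'|$ shows that it is $\Ocal(r^\sigma)$. It differs from $p$ by a harmonic function.
\end{proof}

\begin{lem}\label{lem:rays}
Let $N\ge4$ be an integer. Suppose that $p$ and $q$ are continuous, that $p=0$ on the rays $\varphi=0,1,2,3$, and that
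\[
|p|+|\Delta'p-q|=\Ocal(r^{N-1/2}),\qquad |q|+|\Delta'q|=\Ocal(r^{N-5/2}).
\]
Then $p=\Ocal(r^{N+1/2})$ and $q=\Ocal(r^{N-3/2})$, with constants controlled by those in the hypothesis.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bers}, $q=Q+\Ocal(r^{N-3/2})$, where $Q$ is a homogeneous harmonic polynomial of degree $N-2$. Since $\Delta'(r^2Q)=4(N-1)Q$, a second application gives
\[
p=P+\frac{r^2Q}{4(N-1)}+\Ocal(r^{N+1/2}),
\]
where $P$ is homogeneous and harmonic of degree $N$. The leading part is $r^N\sum_m c_me^{\rmi m\varphi}$ with $m\in\{\pm N,\pm(N-2)\}$, and it vanishes at $\varphi=0,1,2,3$. The four numbers $e^{\rmi m}$ are distinct because $\pi$ is irrational. By the Vandermonde determinant all $c_m$ vanish, so $P=Q=0$.
\end{proof}

\section{Uniform estimates by reflection}

For a vector field $\bu$, put $\bu^*(\bx)=(u'(\bx^*),-u_3(\bx^*))$, and define its even and odd parts by
\[
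\bu^e=\tfrac12(\bu+\bu^*),\qquad \bu^o=\tfrac12(\bu-\bu^*).
\]
On the plane $x_3=0$, an odd $H^1$ field has zero horizontal components and an even one has zero vertical component. Conversely, a field in $H^1(\R^3_+)^3$ with one of these properties has an odd, respectively even, extension in $H^1(\R^3)^3$. We use the Hermitian forms
\[
b_\pm(\bu,\bv)=\int_{\R^3_\pm}\big(\bC\nabla^s\bu:\overline{\nabla^s\bv}-\omega^2\varrho\,\bu\cdot\overline\bv\big)\,d\bx,\qquad b=b_+-b_-,
\]
and the operator $\mathcal B:H^1(\R^3)^3\to H^{-1}(\R^3)^3$ associated with $b$. The coefficients of $b$ and $a_0$ agree almost everywhere in $\Omega\setminus G$. Since $b_-(\bu,\bv)=b_+(\bu^*,\bv^*)$, one has
\begin{equation}\label{eq:split}
b(\bu,\bv)=2b_+(\bu^o,\bv^e)+2b_+(\bu^e,\bv^o)=b(\bu^o,\bv)+b(\bu,\bv^o).
\end{equation}

\begin{lem}\label{lem:half}
Let $\bd\in H^1(\R^3_+)^3$ vanish outside $B_R$ and satisfy $d'=0$ on $x_3=0$. Then
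\[
\|\bd\|_{H^1}\lesssim N(\bd):=\sup\big\{|b_+(\bd,\bv)|:\ \|\bv\|_{H^1(\R^3_+)}\le1,\ v_3=0\mbox{ on }x_3=0\big\}.
\]
\end{lem}

\begin{proof}
Let $\phi$ be the trace of $d_3$ and $m^2=\int_{|\xi|>1}|\xi||\hat\phi|^2d\xi$, where the hat is the unitary Fourier transform in $x'$. Define a harmonic function $P$ and a harmonic field $\mathbf V=(V',0)$ by
\[
\hat P=\mathbf 1_{|\xi|>1}\,\hat\phi\,e^{-|\xi|x_3},\qquad \hat V'=-\rmi\xi|\xi|^{-1}\hat P,
\]
so that $\nabla\cdot\mathbf V=-\p_3P$. Set
\[
\bv=\mathbf V+\gamma x_3\nabla P,\qquad \gamma=\frac{\lambda+\mu}{\lambda+3\mu}.
\]
Then $\Delta\bv=2\gamma\nabla\p_3P$ and $\nabla\cdot\bv=(\gamma-1)\p_3P$, whence $\Lcal\bv=0$. Moreover $\|\bv\|_{H^1}\lesssim m$, and on $x_3=0$ we have $v_3=0$ and
\[
(\bC\nabla^s\bv)_{33}=\big(\lambda(\gamma-1)+2\mu\gamma\big)\p_3P=\frac{2\mu^2}{\lambda+3\mu}\,\p_3P.
\]
Since $d'=0$ on the plane, Green's formula gives
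\[
\int_{\R^3_+}\bC\nabla^s\bd:\overline{\nabla^s\bv}\,d\bx=\frac{2\mu^2}{\lambda+3\mu}\,m^2.
\]
Consequently $m\lesssim N(\bd)+\|\bd\|_{L^2}$. Choose $\bw\in H^1(\R^3_+)^3$ with trace $\phi\be_3$ and $\|\bw\|_{H^1}\lesssim m+\|\phi\|_{L^2}$. Testing with $\bd-\bw$ and using Korn's inequality, we obtain
\[
\|\bd\|_{H^1}\lesssim N(\bd)+\|\bd\|_{L^2}+\|\phi\|_{L^2}.
\]
The last two terms are compact with respect to $\|\bd\|_{H^1}$, because the support of $\bd$ lies in $\overline{B_R}$. If the lemma were false, a normalized sequence with $N(\bd_n)\to0$ would therefore have a nonzero weak limit point $\bd$ with $N(\bd)=0$. This limit would solve $\Lcal\bd+\omega^2\varrho\bd=0$ in $\R^3_+$ and vanish outside $B_R$, contradicting Lemma~\ref{lem:ucp}(i).
\end{proof}

For even $\bv$, \eqref{eq:split} reads $b(\bu,\bv)=2b_+(\bu^o,\bv)$. Hence Lemma~\ref{lem:half} and the last expression in \eqref{eq:split} show that, for $\bu,\bv\in H^1(\R^3)^3$ supported in $\overline\Omega$,
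\begin{equation}\label{eq:closed}
\|\bu^o\|_{H^1}\lesssim\|\mathcal B\bu\|_{H^{-1}},\qquad |b(\bu,\bv)|\lesssim\|\mathcal B\bu\|_{H^{-1}}\|\mathcal B\bv\|_{H^{-1}}.
\end{equation}
Fix a real function $\chi\in C_c^\infty(\Omega)$, even in $x_3$ and equal to $1$ near $\overline D$. On $H$ we introduce the seminorm
\[
\nn{\bu}^2:=\|\bu\|_{H^1(X)}^2+\|A_0\bu\|_{H'}^2.
\]

\begin{thm}\label{thm:est}
For all $\bu,\bv\in H$,
\begin{align}
\|\chi\bu^o\|_{H^1}+\|\mathcal B(\chi\bu)\|_{H^{-1}}&\lesssim\nn{\bu},\label{eq:est1}\\
|a_0(\bu,\bv)|&\lesssim\nn{\bu}\,\nn{\bv},\label{eq:est2}\\
\nn{\bu}&\lesssim\|A_0\bu\|_{H'}+\|\nabla^s\bu\|_{L^2(G)}.\label{eq:est3}
\end{align}
\end{thm}

\begin{proof}
In this proof $\Kcal$ denotes a compact operator on $H^1(X)^3$, with values in a Hilbert space, which may change from line to line. For $\bv\in H^1(\R^3)^3$, the difference $b(\chi\bu,\bv)-b(\bu,\chi\bv)$ is an integral over $\operatorname{supp}\nabla\chi\subset X$. Its integrand is a sum, with bounded coefficients, of products of $\bu$ with $\nabla\overline\bv$ and of $\nabla\bu$ with $\overline\bv$. By Rellich's theorem and its dual, it is bounded by $\|\Kcal\bu\|\|\bv\|_{H^1}$. Also, $b(\bu,\chi\bv)-a_0(\bu,\chi\bv)$ is an integral over $G$. Together with \eqref{eq:closed}, this gives
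\begin{equation}\label{eq:loc}
\|\chi\bu^o\|_{H^1}\lesssim\|\mathcal B(\chi\bu)\|_{H^{-1}}\lesssim\|A_0\bu\|_{H'}+\|\bu\|_{H^1(G)}+\|\Kcal\bu\|,
\end{equation}
which implies \eqref{eq:est1}. The difference $a_0(\bu,\bv)-b(\chi\bu,\chi\bv)$ involves only the restrictions of $\bu$ and $\bv$ to $X$. Thus \eqref{eq:est2} follows from \eqref{eq:closed} and \eqref{eq:est1}.

We turn to \eqref{eq:est3}. Up to a null set, $\Omega\cap X=G\cup G^*$. On $G^*$ we write $\chi\bu=(\chi\bu)^*+2\chi\bu^o$. Hence $\|\chi\bu\|_{H^1(X)}$ is bounded by the right-hand side of \eqref{eq:loc}. The field $\bw=(1-\chi)\bu$ is supported where $\Re s_0=1$, so that
\[
\|\bw\|_{H}^2\lesssim|a_0(\bw,\bw)|+\|\Kcal\bu\|^2.
\]
Moving the factor $1-\chi$ as above, we get $|a_0(\bw,\bw)|\lesssim(\|A_0\bu\|_{H'}+\|\Kcal\bu\|)\|\bw\|_{H}$. These bounds and Korn's inequality in $G$ yield
\begin{equation}\label{eq:cpt}
\|\bu\|_{H^1(X)}\lesssim\|A_0\bu\|_{H'}+\|\nabla^s\bu\|_{L^2(G)}+\|\Kcal\bu\|.
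\end{equation}
Suppose that $\|\bu_n\|_{H^1(X)}=1$ while $\|A_0\bu_n\|_{H'}+\|\nabla^s\bu_n\|_{L^2(G)}\to0$. By Lemma~\ref{lem:ucp}(ii), every weak limit point of $\bu_n$ in $H^1(X)^3$ is zero. Then $\Kcal\bu_n\to0$, contradicting \eqref{eq:cpt}. This proves \eqref{eq:est3}.
\end{proof}

From the definition of $E_\delta$ and \eqref{eq:est3}, we have for $\bu\in H$ and $0<\delta\le1$
\begin{equation}\label{eq:key}
\|(A_\delta-A_0)\bu\|_{H'}\lesssim\sqrt{\delta E_\delta(\bu)},\qquad
\nn{\bu}\lesssim\|A_\delta\bu\|_{H'}+\sqrt{E_\delta(\bu)}.
\end{equation}
The next proposition lets us pass to the limit although the fields may be unbounded in $D$.

\begin{prop}\label{prop:limit}
If $\nn{\bu_n}$ is bounded and $a_0(\bu_n,\bv)\to0$ for every $\bv\in H$, then $\bu_n\wto0$ in $H^1(X)^3$.
\end{prop}

\begin{proof}
Let $V$ be the Hilbert space obtained by completing $H$, modulo null vectors, with respect to $\nn{\cdot}$. Restriction to $X$ extends to a bounded map $J:V\to H^1(X)^3$. By \eqref{eq:est2}, $a_0$ extends to a bounded form on $V$. By \eqref{eq:power} and continuity,
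\[
\|\nabla^sJ\bu\|^2_{L^2(G)}\lesssim-\Im a_0(\bu,\bu),\qquad\bu\in V.
\]
Let $\bu$ be a weak limit point of $\bu_n$ in $V$. Then $a_0(\bu,\bv)=0$ for all $\bv\in H$, and by density for $\bv=\bu$. Hence $\nabla^sJ\bu=0$ in $G$. Taking $\bv\in C_c^\infty(X)^3$, we see that $J\bu$ satisfies the equation in Lemma~\ref{lem:ucp}(ii). Therefore $J\bu=0$.
\end{proof}

\section{Polariton resonance and mode conversion}

Throughout this section $K$ is an admissible set and $\bff\in H^{-1}(\R^3)^3$ is supported in $K$. We study fields $\bd\in H^1(D_+)^3$ such that
\begin{equation}\label{eq:over}
\begin{cases}
d'=0\quad\mbox{on }F,\\
b_+(\bd,\bv)=-\pair{\bff}{\bv}\quad\mbox{for all }\bv\in C_c^\infty(D)^3\mbox{ with }v_3=0\mbox{ on }F.
\end{cases}
\end{equation}
In other words, $\Lcal\bd+\omega^2\varrho\bd=\bff$ in $D_+$, and both the tangential displacement and the tangential traction vanish on $F$. In particular, $\bd$ is analytic in $\Lambda\setminus K$. Fix a ball $B\subset D$ that is centred on $F$ and disjoint from $K\cup\overline S$.

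\begin{prop}\label{prop:vort}
If $\bd$ satisfies \eqref{eq:over}, then its vertical vorticity $\zeta=\p_1d_2-\p_2d_1$ vanishes in $\Lambda\setminus K$.
\end{prop}

\begin{proof}
Take $\bv=(\p_2\phi,-\p_1\phi,0)$ with $\phi\in C_c^\infty(B)$. Then $\nabla\cdot\bv=0$ and $(\bC\nabla^s\bv)_{33}=0$. Since $d'=0$ on $F$, Green's formula has no boundary term, and
\[
0=-b_+(\bd,\bv)=\int_{B_+}\bd\cdot(\mu\Delta+\omega^2)\overline\bv\,d\bx=\int_{B_+}\zeta\,(\mu\Delta+\omega^2)\overline\phi\,d\bx.
\]
Thus $\zeta$, extended by zero to $B_-$, solves a Helmholtz equation in $B$. It vanishes in $B$ by analyticity, and then in the connected set $\Lambda\setminus K$.
\end{proof}

The following proposition is the only place where the shape of $S$ and the condition \eqref{eq:H} are used in an essential way.

\begin{prop}\label{prop:conv}
Let $\bd$ be an $H^1$ solution of $\Lcal\bd+\omega^2\varrho\bd=0$ in a neighbourhood of $\overline S$, whose vertical vorticity $\zeta$ vanishes outside $\overline S$. Then $d'=0$ near $\bx^0$.
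\end{prop}

\begin{proof}
\emph{Step 1: reduction to two scalar equations.} By elliptic regularity, $\bd\in W^{2,p}_{\rm loc}$ for all $p<\infty$. Hence $\bd\in C^1$ and $\zeta\in H^1_0(S)$. As $(\mu\Delta+\omega^2\rho_0)\zeta=0$ in $S$, \eqref{eq:H} shows that $\zeta$ vanishes identically. The third component of the curl of the equation now gives
\[
\p_1(\varrho d_2)-\p_2(\varrho d_1)=0.
\]
Since $\rho_0\ne1$, the radial component of $d'$ vanishes on the four faces $\varphi=0,1,2,3$ of $S$.

From now on we work in a small cylinder about $\bx^0$ and measure $x'$ from its axis. There $\varrho$ depends only on $\varphi$, so difference quotients show that every $\p_3^j\bd$ solves the same equation and has the same regularity. Put
\[
\theta(\bx)=\int_0^1x'\cdot d'(tx',x_3)\,dt.
\]
Then $\nabla'\theta=d'$, all $\p_3^j\theta$ are of class $C^2$, and $\theta=0$ on the four faces. In particular, $\nabla'(\varrho\theta)=\varrho d'$. The two horizontal equations therefore say that
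\begin{equation}\label{eq:c}
\mu\Delta\theta+\omega^2\varrho\theta+(\lambda+\mu)\nabla\cdot\bd=c(x_3)
\end{equation}
for a smooth function $c$. Let $v=d_3-\p_3\theta$, so that $\nabla\cdot\bd=\Delta\theta+\p_3v$. Subtracting the $x_3$-derivative of \eqref{eq:c} from the vertical equation gives $\mu\Delta v+\omega^2\varrho v=-\p_3c$. With $h=c-(\lambda+\mu)\p_3v$, we arrive at
\begin{align}
(\lambda+2\mu)\Delta\theta+\omega^2\varrho\theta&=h,\label{eq:theta}\\
\mu\Delta h+\omega^2\varrho h&=(\lambda+2\mu)\p_3^2c+\omega^2\varrho c.\label{eq:h}
\end{align}
All $x_3$-derivatives of $(\theta,h,c)$ are continuous and satisfy the same system. We write $\Ocal_*(r^\sigma)$ for a function each of whose $x_3$-derivatives, including the function itself, is $\Ocal(r^\sigma)$ uniformly in $x_3$. The planar arguments below are applied for fixed $x_3$ to each of these derivatives.

\emph{Step 2: the lowest orders.} Since $\theta$ vanishes on two non-parallel rays, $\theta=\Ocal_*(r^2)$. By \eqref{eq:h}, $\Delta'h$ is bounded, so Lemma~\ref{lem:bers} gives $h=h_1+\Ocal(r^{3/2})$ with $h_1$ affine in $x'$. By \eqref{eq:theta} and the same lemma, $\theta=\Theta+\Ocal(r^{7/2})$, where $\Theta$ is a polynomial in $x'$ of degree at most three with $(\lambda+2\mu)\Delta'\Theta=h_1$. This polynomial vanishes on four distinct lines, so it is zero. Hence
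\begin{equation}\label{eq:ind}
\theta=\Ocal_*(r^{N-1/2}),\qquad h=\Ocal_*(r^{N-5/2})
\end{equation}
holds with $N=4$.

\emph{Step 3: the function $c$ vanishes.} The right-hand side of \eqref{eq:h} is invariant under dilations of $x'$. By \eqref{eq:theta}--\eqref{eq:ind}, the functions
\[
p=(\lambda+2\mu)\big(\theta(2x',x_3)-16\,\theta(x',x_3)\big),\qquad q=4h(2x',x_3)-16\,h(x',x_3)
\]
thus satisfy the hypotheses of Lemma~\ref{lem:rays} with $N=4$. Therefore $q=\Ocal(r^{5/2})$.

On the other hand, let $h_2(r)=\int_0^{2\pi}he^{-2\rmi\varphi}d\varphi$ and
\[
\varrho_2=\int_0^{2\pi}\varrho e^{-2\rmi\varphi}d\varphi=\frac{\rho_0-1}{2\rmi}(1-e^{-2\rmi})(1+e^{-4\rmi})\ne0.
\]
By \eqref{eq:h} and \eqref{eq:ind},
\[
\mu\big(\p_r^2+r^{-1}\p_r-4r^{-2}\big)h_2=\omega^2\varrho_2c+\Ocal(r^{3/2}).
\]
Since $h_2$ is bounded, it follows that
\[
h_2=\frac{\omega^2\varrho_2c}{4\mu}\,r^2\log r+Cr^2+\Ocal(r^{7/2}),
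\]
with $C$ independent of $r$. Hence $h_2(2r)-4h_2(r)=\mu^{-1}\omega^2\varrho_2c\,r^2\log2+\Ocal(r^{7/2})$. Comparison with $q=\Ocal(r^{5/2})$ gives $c=0$.

\emph{Step 4: conclusion.} Now that $c=0$, \eqref{eq:theta} and \eqref{eq:h} show that whenever \eqref{eq:ind} holds, the functions $p=(\lambda+2\mu)\p_3^j\theta$ and $q=\p_3^jh$ satisfy the hypotheses of Lemma~\ref{lem:rays}. Thus \eqref{eq:ind} holds with $N+1$ in place of $N$. By induction, $\theta$ and $h$ vanish to infinite order at $\bx^0$.

By the strong unique continuation theorem \cite{Aron}, a function $w\in H^2_{\rm loc}$ with $|\Delta w|\le C|w|$ on a connected open set is zero if it vanishes to infinite order at one point. We apply this first to $h$, by \eqref{eq:h}, and then to $\theta$, by \eqref{eq:theta}. Hence $d'=\nabla'\theta=0$ in the cylinder.
\end{proof}

We can now show that bounded dissipation is possible only for sources that do not radiate. In view of Section 6, the sources are allowed to vary.

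\begin{thm}\label{thm:res}
Let $\delta_n\to0$ and $A_{\delta_n}\bu_n=-\bff_n-\bg_n$. Assume that the $\bff_n$ are supported in the admissible set $K$ and converge weakly to $\bff$ in $H^{-1}(\R^3)^3$, and that the $\bg_n$ are bounded in $H'$ and vanish on $D$. If $E_{\delta_n}(\bu_n)$ is bounded, then $\bGa\bff=0$ outside $K$.
\end{thm}

\begin{proof}
By \eqref{eq:key} and \eqref{eq:est1}, a subsequence of $2\bu_n^o$ converges weakly in $H^1(D)^3$ to an odd field $\bd$. If $\bv\in H^1(\R^3)^3$ is even and compactly supported in $D$, then \eqref{eq:split} and \eqref{eq:key} give
\[
b_+(2\bu_n^o,\bv)=a_0(\bu_n,\bv)=-\pair{\bff_n}{\bv}+\Ocal(\delta_n^{1/2}).
\]
Thus $\bd$ satisfies \eqref{eq:over}. By Propositions~\ref{prop:vort} and \ref{prop:conv} and analyticity, $d'=0$ in $\Lambda\setminus K$.

As $\lambda+\mu>0$, the horizontal equations reduce to $\nabla'\p_3d_3=0$. So in $B_+$ the function $\p_3d_3$ is independent of $x'$, and $\nabla'd_3$ is independent of $x_3$. For $\bv=(v',0)\in C_c^\infty(B)^3$, \eqref{eq:over} becomes
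\[
0=\int_{B_+}\big(\lambda\,\p_3d_3\,\nabla'\cdot\overline{v'}+\mu\nabla'd_3\cdot\p_3\overline{v'}\big)\,d\bx=-\mu\int_{B\cap F}\nabla'd_3\cdot\overline{v'}\,dx'.
\]
Hence $\bd=w(x_3)\be_3$ in $B_+$, where $(\lambda+2\mu)\p_3^2w+\omega^2w=0$. This plane wave solves the homogeneous Lam\'e system in $\R^3$, and by analyticity it equals $\bd$ in $\Lambda\setminus K$. The field $\bd-w\be_3$ in $\Lambda$, extended by zero, is therefore supported in $K$ and is mapped to $\bff$ by $\Lcal+\omega^2$. By uniqueness of radiating solutions, it equals $\bGa\bff$.
\end{proof}

\section{CALR for general sources}

\begin{thm}\label{thm:source}
Consider the configuration \eqref{eq:coef} at a frequency $\omega>0$ satisfying \eqref{eq:H}, and let $\bu_\delta$ solve \eqref{eq:main}.
\begin{enumerate}
\item[(i)] Suppose that $\bff$ is supported in an admissible set $K$ and that $\bGa\bff$ does not vanish identically outside $K$. Then CALR occurs, that is, \eqref{con:res} and \eqref{con:calr} hold. Moreover,
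\[
\|\bu_\delta\|_{H^1(\Lambda)}\big/\sqrt{E_\delta(\bu_\delta)}\to\infty.
\]
\item[(ii)] If $\bff$ is supported in an admissible set $K$ and $\bGa\bff=0$ outside $K$, then $\bu_\delta=0$ outside $K$ for every $\delta$.
\item[(iii)] If $\bff$ is supported in $\R^3\setminus\overline D$, then $E_\delta(\bu_\delta)$ is bounded, and $\bu_\delta$ converges weakly in $H^1(B_R\setminus\overline D)^3$ as $\delta\to0$, for every large $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $E_\delta=E_\delta(\bu_\delta)$. By \eqref{eq:power},
\begin{equation}\label{eq:work}
E_\delta\le|\pair{\bff}{\bu_\delta}|.
\end{equation}

(i) By Theorem~\ref{thm:res}, $E_\delta$ cannot stay bounded along any sequence $\delta_n\to0$. This proves \eqref{con:res}. The field $\bw_\delta=\bu_\delta/\sqrt{E_\delta}$ satisfies $E_\delta(\bw_\delta)=1$ and $A_\delta\bw_\delta\to0$. By \eqref{eq:key}, $\nn{\bw_\delta}$ is bounded and $A_0\bw_\delta\to0$. Proposition~\ref{prop:limit} gives \eqref{con:calr}. The last assertion follows from \eqref{eq:work}, which gives $E_\delta\lesssim\|\bu_\delta\|_{H^1(\Lambda)}$.

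(ii) In this case $\bGa\bff$ solves \eqref{eq:main}, and the solution is unique.

(iii) By \eqref{eq:work} and \eqref{eq:key}, $E_\delta\lesssim\nn{\bu_\delta}\lesssim1+\sqrt{E_\delta}$. Hence $E_\delta$ and $\nn{\bu_\delta}$ are bounded, and $A_0\bu_\delta\to-\bff$. Proposition~\ref{prop:limit}, applied to the difference of the solutions along two sequences, shows that there is only one weak limit point in $H^1(X)^3$.
\end{proof}

The next theorem describes what the lens and the backing achieve by themselves.

\begin{thm}\label{thm:noconv}
Remove the converter and its image, so that $S=\emptyset$ and $\Lambda=D_+$, and let $\omega>0$. Let $\bff$ be supported in an admissible set $K$. If $(\nabla\times\bGa\bff)_3$ does not vanish identically outside $K$, then CALR occurs. Otherwise $E_\delta(\bu_\delta)$ is bounded.
\end{thm}

\begin{proof}
Sections 2 and 3 and Proposition~\ref{prop:vort} hold unchanged for $S=\emptyset$. Suppose that the dissipation is bounded along a sequence. As in the proof of Theorem~\ref{thm:res}, there is a solution $\bd$ of \eqref{eq:over}. Its vertical vorticity $\zeta$ in $D_+$ is supported in $K$ and solves $(\mu\Delta+\omega^2)\zeta=(\nabla\times\bff)_3$. After extension by zero it equals $(\nabla\times\bGa\bff)_3$. The first assertion now follows as in Theorem~\ref{thm:source}(i).

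Conversely, let $(\nabla\times\bGa\bff)_3=0$ outside $K$. Near the plane $x_3=0$, the horizontal part of $\bGa\bff$ is the horizontal gradient of a smooth function. So on the part of this plane inside $B_R$, the tangential displacement and the tangential traction of $\bGa\bff$ are $\nabla'\theta_0$ and $\mu\nabla'\theta_1$, for some $\theta_0,\theta_1\in C_c^\infty(\R^2)$.

We construct a solution $\bz$ of $(\Lcal+\omega^2)\bz=0$ in $\R^3_+$ with the same data. Taking $\hat\bz=(\rmi\xi\vartheta,w)$ leads to a second-order system of ordinary differential equations for $(\vartheta,w)$, with the conditions
\[
\vartheta(0)=\hat\theta_0,\qquad \p_3\vartheta(0)+w(0)=\hat\theta_1.
\]
Let $k_s=\omega/\sqrt\mu$ and $k_p=\omega/\sqrt{\lambda+2\mu}$. For $|\xi|\le k_s$ we solve the initial value problem with $w(0)=\p_3w(0)=0$. For $|\xi|>k_s$ we combine the decaying solutions
\[
(1,-\alpha)e^{-\alpha x_3},\quad(\beta,-|\xi|^2)e^{-\beta x_3},\qquad \alpha=\sqrt{|\xi|^2-k_p^2},\quad\beta=\sqrt{|\xi|^2-k_s^2}.
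\]
The determinant of the two conditions is $2\alpha\beta-\beta^2-|\xi|^2=-(\alpha-\beta)^2-k_p^2$, which is bounded away from zero. Since $\hat\theta_0$ and $\hat\theta_1$ decay rapidly, $\bz$ is smooth up to the plane.

Multiply $\bGa\bff-\bz$ by a function in $C_c^\infty(B_R)$ equal to $1$ on $\Omega$, and let $\bd\in H^1(\R^3)^3$ be the odd extension of the product. Then $b_+(\bd,\bv)=-\pair{\bff}{\bv}$ for even $\bv$ supported in $\Omega$. By \eqref{eq:split},
\[
\pair{\bff}{\bu_\delta}=\pair{\bff}{\chi\bu_\delta^o}-\tfrac12\,b(\bd,\chi\bu_\delta).
\]
Hence \eqref{eq:work}, \eqref{eq:est1} and \eqref{eq:key} give $E_\delta(\bu_\delta)\lesssim\nn{\bu_\delta}\lesssim1+\sqrt{E_\delta(\bu_\delta)}$.
\end{proof}

\begin{rem}
Without the converter, neither a dilatational source $\bff=\nabla\phi$ nor a vertical force $\bff=\phi\be_3$ is resonant. With a converter of any size and any contrast $\rho_0\neq1$ satisfying \eqref{eq:H}, both are cloaked as soon as they radiate. The converter acts only through the inertial term $\omega^2\varrho\bu$, so this mechanism has no static counterpart.
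\end{rem}

\section{Cloaking of objects of finite size}

Let $U$ be a Lipschitz open set such that $K=\overline U$ is admissible. By an \emph{object} in $U$ we mean one of the following.
\begin{enumerate}
\item[(a)] A rigid obstacle: the displacement vanishes in $U$.
\item[(b)] A cavity: the equation holds outside $K$ and the traction vanishes on $\p U$.
\item[(c)] An inclusion: in $U$ the tensor $\bC$ and the density $1$ are replaced by real, bounded, measurable $\bC_U$ and $\rho_U$. The tensor $\bC_U$ has the usual symmetries and is uniformly positive on symmetric matrices. Outside some compact subset of $U$, either $\bC_U-\bC$ is uniformly positive (the \emph{stiff} case) or $\bC-\bC_U$ is (the \emph{soft} case).
\end{enumerate}
In case (b) we set $\bC_U=0$ and $\rho_U=0$, and we extend displacements harmonically into $U$.

Let $\bg\in H^{-1}(\R^3)^3$ be compactly supported in $\R^3\setminus\overline D$. Denote by $\bu_\delta$ the solution of \eqref{eq:main} with source $\bg$, and by $\bu_\delta^U$ a solution in the presence of the object. The proof of Lemma~\ref{lem:wp} shows that the latter problem is Fredholm of index zero and that its homogeneous solutions vanish outside $K$. The homogeneous solutions of the adjoint problem are their complex conjugates, so they annihilate $\bg$. Hence $\bu_\delta^U$ exists and is unique outside $K$.

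We regard the object as an induced source. Since $U$ is Lipschitz, the space $H^{-1}_K$ of elements of $H^{-1}(\R^3)^3$ supported in $K$ is the antidual of $H^1(U)^3$ (cf. \cite{McL}). Let $\Scal$ be the closed subspace of pairs $p=(\bw,\bff)\in H^1(U)^3\times H^{-1}_K$ that satisfy $(\Lcal+\omega^2)\bw=\bff$ in $U$ and the following condition. In case (a), $\bw=0$. In cases (b) and (c),
\begin{equation}\label{eq:induced}
\begin{gathered}
\pair{\bff}{\bv}=Q(\bw,\bv)-\omega^2\int_U(\rho_U-1)\bw\cdot\overline\bv\,d\bx,\\
Q(\bw,\bv):=\int_U(\bC_U-\bC)\nabla^s\bw:\overline{\nabla^s\bv}\,d\bx,
\end{gathered}
\end{equation}
and in case (b) also $\Delta\bw=0$. In all three cases,
\begin{equation}\label{eq:obj}
A_\delta\bu^U_\delta=-\bg-\bff\quad\mbox{for some $\bff$ with }(\bu_\delta^U|_U,\bff)\in\Scal.
\end{equation}
Any two pairs in $\Scal$ satisfy the reciprocity relation
\begin{equation}\label{eq:recip}
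\pair{\bff_1}{\bw_2}=\overline{\pair{\bff_2}{\bw_1}}.
\end{equation}

Fix a real $\psi\in C_c^\infty(\Lambda)$ equal to $1$ near $K$. With $p=(\bw,\bff)\in\Scal$ we associate
\[
\bz=\psi\,\bGa\bff,\qquad \bk=(\Lcal+\omega^2)\bz-\bff,\qquad \by=\bw-\bz\ \mbox{ in }U.
\]
Then $(\Lcal+\omega^2)\by=0$ in $U$; this is the field incident on the object. The seminorm
\[
|p|_0=\|\bw\|_{L^2(U)}+\|\bGa\bff\|_{L^2(B_R)}
\]
is compact on $\Scal$. The function $\bk$ is smooth and supported in $\operatorname{supp}\nabla\psi$, and $\|\bk\|_{L^2}\lesssim|p|_0$ by interior regularity. Finally, let $\Ncal\subset\Scal$ be the closed subspace of pairs for which $\bGa\bff=0$ outside $K$. We do not assume that $\Ncal$ is trivial, so interior eigenvalues of the object need not be excluded.

\begin{lem}\label{lem:obj}
{\rm (i)} For every $p\in\Scal$, one has $\|p\|^2\lesssim|\pair{\bff}{\by}|+|p|_0^2$.

{\rm (ii)} If $p_0\in\Ncal$ and $p\in\Scal$, then $\pair{\bff_0}{\by}=\pair{\bff}{\by_0}=0$.
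\end{lem}

\begin{proof}
(i) Write $\simeq$ for equality up to $\Ocal(|p|_0^2)$, and let $I(\bz)=\int_{\R^3}\bC\nabla^s\bz:\overline{\nabla^s\bz}\,d\bx$. Testing the equation for $\bz$ with $\bz$ gives
\begin{equation}\label{eq:fz}
\pair{\bff}{\bz}\simeq-I(\bz).
\end{equation}
In case (a), $\by=-\bz$ in $U$, so $\pair{\bff}{\by}\simeq I(\bz)$. Since $\|\bff\|\lesssim\|\bz\|_{H^1}+|p|_0$, the claim follows from Korn's inequality.

In the other cases $\|p\|\lesssim\|\bw\|_{H^1(U)}$. By \eqref{eq:induced} and \eqref{eq:fz},
\begin{equation}\label{eq:stiff}
\pair{\bff}{\by}=\pair{\bff}{\bw}-\pair{\bff}{\bz}\simeq Q(\bw,\bw)+I(\bz).
\end{equation}
The same two relations give $Q(\by,\bz)\simeq-I(\bz)-Q(\bz,\bz)$. Hence also
\begin{equation}\label{eq:soft}
\pair{\bff}{\by}\simeq Q(\by,\by)+Q(\bz,\by)\simeq Q(\by,\by)-\big(I(\bz)+Q(\bz,\bz)\big).
\end{equation}
For an inclusion, both $\bw$ and $\by$ solve homogeneous elasticity systems with uniformly positive tensors in $U$. By Caccioppoli's inequality, their $H^1$ norms on a compact subset of $U$ are $\Ocal(|p|_0)$. In the stiff case, \eqref{eq:stiff} and Korn's inequality therefore control $\|\bw\|_{H^1(U)}$. In the soft case, $I(\bz)+Q(\bz,\bz)$ is the energy of $\bz$ for a uniformly positive tensor. So \eqref{eq:soft} controls $\by$ and $\bz$ in $H^1(U)^3$, and hence $\bw$. For a cavity, \eqref{eq:soft} controls $\by$ in $H^1(U)^3$ and $\bz$ in $H^1(B_R\setminus K)^3$. It thus controls the trace of $\bw=\by+\bz$ on $\p U$, and $\bw$ is harmonic.

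(ii) Here $\bz_0=\bGa\bff_0\in H^1_0(U)^3$, and $\pair{\bff_0}{\bv}=-b_+(\bz_0,\bv)$ for $\bv\in H^1(U)^3$. This vanishes for $\bv=\by$, because $\by$ solves the homogeneous equation. By \eqref{eq:recip} and the equation for $\bw$,
\[
\pair{\bff}{\bw_0}=\overline{\pair{\bff_0}{\bw}}=-b_+(\bw,\bz_0)=\pair{\bff}{\bz_0}.
\]
Hence $\pair{\bff}{\by_0}=0$.
\end{proof}

\begin{thm}\label{thm:object}
Consider the configuration \eqref{eq:coef} at a frequency $\omega>0$ satisfying \eqref{eq:H}. Let an object of type {\rm (a)}, {\rm (b)} or {\rm (c)} occupy a Lipschitz open set $U$ with admissible closure. Then, for every source $\bg\in H^{-1}(\R^3)^3$ compactly supported in $\R^3\setminus\overline D$, the dissipation $E_\delta(\bu_\delta^U)$ stays bounded as $\delta\to0$, and
\[
\bu_\delta^U-\bu_\delta\ \mbox{ tends to zero outside }D.
\]
In particular, outside $\overline D$ the field $\bu_\delta^U$ has a limit that does not depend on the object.
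\end{thm}

\begin{proof}
Let $p=(\bu_\delta^U|_U,\bff)$ be the pair in \eqref{eq:obj}, and write $E=E_\delta(\bu_\delta^U)$. Decompose $p=p_0+p_\delta$, where $p_0\in\Ncal$ and $p_\delta=(\bw_\delta,\bff_\delta)$ belongs to the orthogonal complement $\Ncal^\perp$ of $\Ncal$ in $\Scal$. Put $M=1+|p_\delta|_0$. We first prove that
\begin{equation}\label{eq:apriori}
E+\|p_\delta\|\lesssim M.
\end{equation}

Let $\bz$ and $\bk$ be associated with $p$. Since $\bGa\bff=\bGa\bff_\delta$ outside $K$, we have $\|\bk\|_{L^2}\lesssim M$ and $|\pair{\bk}{\bz}|\lesssim M^2$. Extend the incident field to $B_R$ by $\by=\bu_\delta^U-\bz$. It agrees with $\bu_\delta^U$ outside $\Lambda$, and
\begin{equation}\label{eq:yz}
A_\delta\bz=-\bff-\bk,\qquad A_\delta\by=-\bg+\bk.
\end{equation}
By \eqref{eq:recip}, $\pair{\bff}{\bu_\delta^U}$ is real. Hence \eqref{eq:power}, \eqref{eq:obj} and \eqref{eq:key} give
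\[
E_\delta(\by)=E\le|\pair{\bg}{\by}|\lesssim\nn{\by}\lesssim M+\sqrt E.
\]
Thus $E+\nn{\by}\lesssim M$. Now \eqref{eq:yz} and \eqref{eq:est2} yield
\[
|\pair{\bk}{\by}|\le|a_0(\by,\by)|+E+|\pair{\bg}{\by}|\lesssim M^2.
\]
The coefficients are real on the support of $\bz$, so $a_\delta(\bz,\by)=\overline{a_\delta(\by,\bz)}$. By \eqref{eq:yz}, this means
\[
-\pair{\bff}{\by}-\pair{\bk}{\by}=\overline{\pair{\bk}{\bz}}.
\]
Therefore $|\pair{\bff}{\by}|\lesssim M^2$. By Lemma~\ref{lem:obj}(ii), the quantity $\pair{\bff}{\by}$ is the same for $p$ and for $p_\delta$. Lemma~\ref{lem:obj}(i), applied to $p_\delta$, completes the proof of \eqref{eq:apriori}.

Next, put $\widetilde\bu_\delta=\bu_\delta^U-\bGa\bff_0$. This field agrees with $\bu_\delta^U$ outside $K$, and
\[
A_\delta\widetilde\bu_\delta=-\bg-\bff_\delta.
\]
Take any sequence $\delta_n\to0$ and let $t_n=\max\{1,\|p_{\delta_n}\|\}$. Along a subsequence, $p_{\delta_n}/t_n$ converges weakly to an element of $\Ncal^\perp$. By \eqref{eq:apriori}, the fields $\widetilde\bu_{\delta_n}/t_n$ have bounded dissipation. Theorem~\ref{thm:res} shows that the limit also belongs to $\Ncal$, so it is zero. By compactness, $|p_{\delta_n}|_0=o(t_n)$. Then \eqref{eq:apriori} forces $t_n$ to be bounded. As the sequence was arbitrary, $E$ and $\|p_\delta\|$ stay bounded and $\bff_\delta\wto0$ as $\delta\to0$.

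By Theorem~\ref{thm:source}(iii), the difference $\widetilde\bu_\delta-\bu_\delta$ also has bounded dissipation, and $A_\delta(\widetilde\bu_\delta-\bu_\delta)=-\bff_\delta\wto0$. The theorem follows from \eqref{eq:key} and Proposition~\ref{prop:limit}.
\end{proof}

\begin{rem}
Incident waves are covered by Theorem~\ref{thm:object}. Let $\bu^{\rm in}$ be an entire solution of the Lam\'e system, such as a plane pressure or shear wave, and let $\phi\in C_c^\infty(\R^3)$ equal $1$ near $\overline\Omega$. The total field minus $(1-\phi)\bu^{\rm in}$ is radiating, and its source is supported in $\operatorname{supp}\nabla\phi$. Hence the contribution of the object to both the pressure and the shear far-field patterns tends to zero.
\end{rem}

\begin{rem}
Since $D$ may be a ball of any radius, every bounded object of type (a), (b) or (c) with connected exterior fits into the cloaking region of such a device. With $\rho_0=-1$, condition \eqref{eq:H} is void. Apart from the losses, every material then has the tensor $\pm\bC$ and the density $\pm1$, and Theorems~\ref{thm:source} and \ref{thm:object} hold for this one device at every $\omega>0$.
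\end{rem}

\end{document}
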